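\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title[Metabelian representations in every rank]{Metabelian SL$(n,\CC)$ representations of knot groups in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
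For every knot and every $n$ we describe the variety of irreducible metabelian $\SL(n,\CC)$ characters of the knot group, with no assumption on the $n$--fold branched cover. We decide from the first Alexander invariant when the variety is nonempty, show that it is smooth and equidimensional, and compute its number of components and its Euler characteristic. If the Alexander polynomial has a zero that is not a root of unity, then the ranks that occur form a cofinite set containing $1$ and closed under least common multiples, and every such set arises. For such a knot of genus $g$, each rank $n\geq 10^9g^3(\log 3g)^2$ occurs. If the Alexander polynomial has a non--symmetric irreducible factor, then each rank $n\geq 16g$ occurs, and this is optimal up to the constant.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $K\subset S^3$ be a knot with exterior $X_K$ and Alexander polynomial $\Delta_K(t)$, and let $L_n$ be the $n$--fold cyclic cover of $S^3$ branched along $K$. A representation of $\pi_1(X_K)$ is \emph{metabelian} if it kills the second commutator subgroup. The conjugacy classes of irreducible metabelian $\SL(n,\CC)$ representations form a subvariety $X_n^*$ of the character variety. We write
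$$\cR(K)=\{n\geq 1\mid X_n^*\neq\varnothing\}$$
for the set of ranks that occur. It always contains $1$.

Nagasato \cite{Na07} counted the points of $X_2^*$. Boden and Friedl extended the count to higher rank under a finiteness hypothesis. Below, $\mu$ is the M\"obius function.

\begin{theorem}[{\cite[Theorems 1.2 and 3.7]{BF08}}]\label{thm:BF}
If $H_1(L_n)$ is finite, then $X_n^*$ consists of
$$\frac1n\sum_{\ell|n}\mu(n/\ell)\,|H_1(L_\ell)|$$
points, and each of them is the class of a unitary representation.
\end{theorem}

This theorem does not say when the alternating sum is nonzero, and it does not apply when $b_1(L_n)>0$. In the latter case, \cite[Lemma 3.9]{BF08} shows that $X_n^*$ is empty or infinite, and reduces the alternative to a question about characters of the torsion subgroup of $H_1(L_n)$. Partial information on $\cR(K)$ is given in \cite[Theorems 3.10 and 3.12]{BF08}. The strongest existence result we know of is in \cite[Section 2.2]{BF14}. It uses the growth theorem of Silver and Williams \cite{SW02} to show that $\cR(K)$ has finite complement if some zero of $\Delta_K$ is not a root of unity. It gives no bound for the missing ranks.

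In this paper we remove the hypothesis from Theorem \ref{thm:BF} and determine $\cR(K)$ for every knot. We need some notation. Let $\zeta_k=e^{2\pi i/k}$, let $\Phi_k$ be the $k$--th cyclotomic polynomial, let $\varphi$ be Euler's function, and let $T_\ell$ be the torsion subgroup of $H_1(L_\ell)$. Let $\la_K(t)$ be the first Alexander invariant of $K$, that is, the minimal polynomial of $t$ on the rational Alexander module, scaled to be primitive in $\ZZ[t]$. It has the same irreducible factors as $\Delta_K$.

We call an integer $k\geq1$ \emph{basic} for $K$ if $\Delta_K$ has an irreducible factor $f$ such that
\begin{enumerate}
\item[(B1)] $f(\zeta_k)$ is not a unit of $\ZZ[\zeta_k]$ (it may be zero), and
\item[(B2)] if $f=\pm\Phi_r$ for a proper divisor $r$ of $k$, then $f^2$ divides $\la_K$.
\end{enumerate}
When $H_1(L_n)$ is finite, a divisor $k$ of $n$ is basic exactly if $\Delta_K(\zeta_k)$ is not a unit. The least common multiple of the empty set is $1$.

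\begin{theorem}\label{mainthm}
Let $K\subset S^3$ be any knot and $n$ any positive integer.
\begin{enumerate}
\item[(i)] The following are equivalent:
\begin{enumerate}
\item[(a)] $X_n^*$ is nonempty;
\item[(b)] the deck group $\ZZ/n$ acts faithfully on $H_1(L_n)$;
\item[(c)] $n$ is the least common multiple of its basic divisors.
\end{enumerate}
\item[(ii)] If $X_n^*$ is nonempty, then it is smooth of pure dimension $b_1(L_n)$. In all cases its number of components is
$$\frac1n\sum_{s|n}\varphi(n/s)\sum_{\substack{\ell|n\\ b_1(L_\ell)=b_1(L_n)}}\mu(n/\ell)\,\bigl|T_\ell/(t^s-1)T_\ell\bigr|,$$
and its Euler characteristic is
$$\frac1n\sum_{\ell|n}\mu(n/\ell)\,\Bigl|\prod_{j=1}^{\ell-1}\Delta_K(\zeta_\ell^j)\Bigr|.$$
\item[(iii)] If $X_n^*$ is nonempty, then the unitary classes form a real submanifold of dimension $b_1(L_n)$, and the classes with finite image are Zariski dense. In particular, all classes are unitary if and only if $H_1(L_n)$ is finite.
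\end{enumerate}
\end{theorem}

Thus the count in Theorem \ref{thm:BF} persists for all $n$ as an Euler characteristic. Part (iii) is a mild sharpening of \cite[Lemma 3.9]{BF08}. For monic $\Delta_K$ and finite $H_1(L_n)$, part (i) is a counterpart of the description of minimal periods of torus maps in \cite{ABLSS95,JL98}.

Our second theorem bounds the missing ranks in terms of the genus alone. A polynomial $f$ of degree $d$ is \emph{symmetric} if $t^df(t^{-1})=\pm f(t)$.

\begin{theorem}\label{thm:eff}
Let $K$ be a knot of genus $g$, and suppose that $\Delta_K$ has an irreducible factor $f$ that is not cyclotomic. Then $X_n^*$ is nonempty in each of the following cases:
\begin{enumerate}
\item[(i)] $n\geq 10^9g^3(\log 3g)^2$;
\item[(ii)] $f$ has no zero on the unit circle and $n\geq 6g(\log 6g)^4$;
\item[(iii)] $f$ is not symmetric and $n\geq 16g$.
\end{enumerate}
\end{theorem}

In Section \ref{sec:examples} we give, for every $g\geq 2$, a knot of genus $g$ with a factor as in (ii) and (iii) for which $g\notin\cR(K)$. So (iii) is optimal up to the constant, and (ii) is optimal up to the logarithmic factor. In (i) we fall short of a sharp bound. Our examples show only that the threshold must exceed $9g$, and we do not know whether a linear bound holds in general.

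A threshold depending only on $d=\deg f$ can also be read off from Schinzel's theorem on primitive divisors \cite{Sc74}. The explicit form of that theorem due to Bilu and Luca \cite[Theorem 4.2]{BL21} requires $n\geq\max\{2^{d+1},10^{30}d^9\}$. Theorem \ref{mainthm} (i) lets us work with a weaker condition than the existence of a primitive divisor, and no $p$--adic estimates are needed.

Together the two theorems characterize the possible sets of ranks.

\begin{corollary}\label{cor:ranks}
\begin{enumerate}
\item[(i)] A set $S$ of positive integers equals $\cR(K)$ for some knot whose Alexander polynomial has a zero that is not a root of unity if and only if $S$ contains $1$, is closed under least common multiples, and has finite complement.
\item[(ii)] Suppose instead that $\la_K=\pm\prod_{r\in I}\Phi_r^{e_r}$ with all $e_r\geq1$. Then $\cR(K)$ consists of the least common multiples of finite sets of integers of the following two kinds: the numbers $r/q^j$, where $r\in I$, $q$ is prime, $j\geq0$ and $q^j|r$; and the multiples of those $r\in I$ with $e_r\geq2$.
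\end{enumerate}
\end{corollary}

In case (ii) the set $\cR(K)$ is finite exactly when $\la_K$ is square--free, in agreement with Gordon's periodicity theorem \cite{Go72}.

\section{Metabelian representations and branched covers}

\subsection{Preliminaries}

Put $\Lambda=\ZZ[t^{\pm1}]$ and let $H=H_1(X_K;\Lambda)$ be the Alexander module. We use the following standard facts, for which see \cite{BZ03}. The module $H$ is finitely generated over $\Lambda$ and has no $\ZZ$--torsion \cite{Cr63}. The polynomial $\Delta_K$ is symmetric of degree at most twice the genus, and $\Delta_K(1)=\pm1$. There is an isomorphism $H_1(L_n)\cong H/(t^n-1)H$ under which $t$ generates the deck group. Finally,
\begin{equation}\label{eq:fox}
\Bigl|\prod_{j=1}^{n-1}\Delta_K(\zeta_n^j)\Bigr|=
\begin{cases}|H_1(L_n)|&\text{if $H_1(L_n)$ is finite,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}

For a character $\chi:H\to\CC^*$ define $t\chi$ by $(t\chi)(h)=\chi(th)$. The characters fixed by $t^n$ form the algebraic group
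$$G_n=\Hom(H_1(L_n),\CC^*).$$
It has dimension $b_1(L_n)$, and restriction to $T_n$ identifies its group of components with $\Hom(T_n,\CC^*)$. We have $G_k\cap G_\ell=G_{\gcd(k,\ell)}$. Let $G_n^*\subset G_n$ be the open set of characters whose orbit under $t$ has exactly $n$ elements.

The maximal metabelian quotient of $\pi_1(X_K)$ is $\ZZ\ltimes H$. For $\chi\in G_n$ put
$$\al_\chi(j,h)=\begin{pmatrix}0&\cdots&0&(-1)^{n+1}\\ 1&&&0\\ &\ddots&&\vdots\\ &&1&0\end{pmatrix}^{j}
\operatorname{diag}\bigl(\chi(h),\chi(th),\dots,\chi(t^{n-1}h)\bigr).$$

\begin{theorem}[{\cite[Lemmas 2.2, 3.2 and Theorem 3.3]{BF08}}]\label{thm:class}
Each $\al_\chi$ is an $\SL(n,\CC)$ representation of $\ZZ\ltimes H$, and it is irreducible if and only if $\chi\in G_n^*$. The assignment $\chi\mapsto\al_\chi$ induces a bijection from $G_n^*/(\ZZ/n)$ to $X_n^*$.
\end{theorem}

We also use Apostol's computation of cyclotomic resultants \cite{Ap70} in the following form:
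\begin{equation}\label{eq:apostol}
\Phi_r(\zeta_k)\text{ is not a unit}\iff k/r=q^j\text{ for a prime $q$ and some }j\in\ZZ.
\end{equation}

\subsection{Free orbits of cyclic groups}

The next lemma is the abelian case of a theorem of Horo\v sevski\u\i\ \cite{Ho74}. We include the short proof.

\begin{lemma}\label{lem:orbit}
If $\ZZ/n$ acts faithfully by automorphisms on a finite abelian group $A$, then it has a free orbit.
\end{lemma}

\begin{proof}
For each prime $p|n$ let $\sigma_p\in\ZZ/n$ have order $p$. We need an element of $A$ that is moved by every $\sigma_p$.

Let $A_q$ be the Sylow $q$--subgroup of $A$. For $p\neq q$ the operator $\frac1p\sum_{i=0}^{p-1}\sigma_p^i$ is a projection of $A_q$ onto the fixed points of $\sigma_p$. These projections commute with each other and with $\ZZ/n$. They therefore split $A_q$ into invariant summands, on each of which every $\sigma_p$ with $p\neq q$ either is the identity or fixes only $0$.

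In each nonzero summand $B$ of each $A_q$ choose a nonzero element $x_B$. If $q|n$ and $\sigma_q$ acts nontrivially on $B$, choose $x_B$ so that $\sigma_q$ moves it. Every $\sigma_p$ acts nontrivially on some $B$, and it then moves $x_B$. Hence it moves $\sum_Bx_B$.
\end{proof}

\subsection{The action of the deck group}

For $\ell\geq1$ set $\la^{(\ell)}=\la_K/\gcd(\la_K,t^\ell-1)$. The irreducible factors of $\la^{(\ell)}$ are those of $\Delta_K$, except for the $\Phi_r$ with $r|\ell$ and $\Phi_r^2\nmid\la_K$.

\begin{lemma}\label{lem:res}
Let $\ell$ be a proper divisor of $n$ and put $\nu=(t^n-1)/(t^\ell-1)$. The following are equivalent:
\begin{enumerate}
\item[(a)] $t^\ell$ acts trivially on $H_1(L_n)$;
\item[(b)] $\Res(f,\nu)=\pm1$ for every irreducible factor $f$ of $\la^{(\ell)}$;
\item[(c)] $f(\zeta_k)$ is a unit for every such $f$ and every $k$ with $k|n$ and $k\nmid\ell$.
\end{enumerate}
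\end{lemma}

\begin{proof}
Let $H'=(t^\ell-1)H$. Statement (a) says that $H'=\nu H'$. Since $H$ embeds in $H\otimes\QQ$, an element $p\in\Lambda$ annihilates $H'$ if and only if $\la_K$ divides $p\cdot(t^\ell-1)$ in $\QQ[t^{\pm1}]$. By Gauss's lemma, the annihilator of $H'$ is therefore $\la^{(\ell)}\Lambda$.

As $H'$ is finitely generated, Nakayama's lemma shows that $H'=\nu H'$ if and only if some element of $1+\nu\Lambda$ annihilates $H'$. This means that $\la^{(\ell)}$ is invertible in $\Lambda/(\nu)$. The ring $\Lambda/(\nu)$ is a free abelian group of finite rank, on which multiplication by $\la^{(\ell)}$ has determinant $\pm\Res(\la^{(\ell)},\nu)$. So (a) is equivalent to (b).

Finally, $\Res(f,\nu)$ is up to sign the product of the norms of the algebraic integers $f(\zeta_k)$, where $k|n$ and $k\nmid\ell$. So (b) is equivalent to (c).
\end{proof}

\begin{proposition}\label{prop:order}
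The order of $t$ as an automorphism of $H_1(L_n)$ is the least common multiple of the basic divisors of $n$.
\end{proposition}

\begin{proof}
Let $\ell$ be a proper divisor of $n$. We must show that $t^\ell$ acts nontrivially if and only if some basic divisor of $n$ does not divide $\ell$.

Suppose that $t^\ell$ acts nontrivially. By Lemma \ref{lem:res} there are an irreducible factor $f$ of $\la^{(\ell)}$ and a divisor $k$ of $n$ with $k\nmid\ell$ that satisfy (B1). If they satisfy (B2), then $k$ is basic. Otherwise $f=\pm\Phi_r$ with $r|k$ and $f^2\nmid\la_K$. In that case $r\nmid\ell$, because $f$ divides $\la^{(\ell)}$, and $r$ is basic, because $f(\zeta_r)=0$.

Conversely, let $k$ be a basic divisor of $n$ with $k\nmid\ell$, and let $f$ satisfy (B1) and (B2). By Lemma \ref{lem:res} it suffices to show that $f$ divides $\la^{(\ell)}$. If it does not, then $f=\pm\Phi_r$ with $r|\ell$ and $f^2\nmid\la_K$. Since $k\nmid\ell$ we have $k\nmid r$, and then (B2) gives $r\nmid k$. By (\ref{eq:apostol}) the number $f(\zeta_k)$ is a unit, which contradicts (B1).
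\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}

We begin with (i). Proposition \ref{prop:order} shows that (b) and (c) are equivalent. By Theorem \ref{thm:class}, statement (a) says that $\ZZ/n$ has a free orbit in $G_n$, and this implies (b).

Now assume (b). The torsion elements of $G_n$ separate the points of the finitely generated abelian group $H_1(L_n)$. So for each prime $p|n$ there is a torsion element of $G_n$ that is moved by $t^{n/p}$. The orbits of these elements generate a finite subgroup on which $\ZZ/n$ acts faithfully. Lemma \ref{lem:orbit} provides a free orbit, and (a) follows.

We turn to (ii). The trace of $\al_\chi(j,h)$ is zero if $n\nmid j$, and otherwise it is
$$(-1)^{(n+1)j/n}\sum_{i=0}^{n-1}\chi(t^ih).$$
The coordinate ring of $G_n$ is the group algebra $\CC[H_1(L_n)]$, and these sums span its ring of $\ZZ/n$--invariants. Hence $\chi\mapsto\al_\chi$ induces a closed embedding of $G_n/(\ZZ/n)$ in the character variety. The bijection in Theorem \ref{thm:class} is thus an isomorphism of varieties. Since $G_n^*$ is open in $G_n$ and $\ZZ/n$ acts freely on it, $X_n^*$ is empty or smooth of pure dimension $b_1(L_n)$.

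For a component $C$ of $G_n$, let $o(C)$ be the least $\ell$ with $C\subset G_\ell$. Then $C\subset G_\ell$ if and only if $o(C)|\ell$. As $C$ is irreducible, it meets $G_n^*$ if and only if $o(C)=n$. So the components of $X_n^*$ correspond to the $\ZZ/n$--orbits of components $C$ with $o(C)=n$.

Fix divisors $s$ and $\ell$ of $n$. If $b_1(L_\ell)<b_1(L_n)$, then $G_\ell$ contains no component of $G_n$. If $b_1(L_\ell)=b_1(L_n)$, then $G_\ell$ is a union of components of $G_n$. The number of these that are preserved by $t^s$ equals the number of $t^s$--invariant characters of $T_\ell$, which is $|T_\ell/(t^s-1)T_\ell|$. By M\"obius inversion, the inner sum in the first formula of (ii) counts the components $C$ with $o(C)=n$ and $t^sC=C$. The subgroup $\langle t^s\rangle$ of $\ZZ/n$ has $\varphi(n/s)$ generators, so the formula follows from Burnside's lemma.

The Euler characteristic of $G_\ell$ is $|H_1(L_\ell)|$ if this group is finite, and it is $0$ otherwise. It is therefore given by (\ref{eq:fox}). The group $G_\ell$ is the disjoint union of the $G_k^*$ with $k|\ell$, and the Euler characteristic of complex algebraic varieties is additive. M\"obius inversion gives the Euler characteristic of $G_n^*$. Dividing by the degree $n$ of the covering $G_n^*\to X_n^*$ gives the second formula.

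It remains to prove (iii). If $\chi$ is unitary, then so is $\al_\chi$. If $\al_\chi$ is conjugate to a unitary representation, then its eigenvalues $\chi(h)$ lie in $S^1$. So the unitary classes are the image of $G_n^*\cap\Hom(H_1(L_n),S^1)$, which is open in a compact Lie group of dimension $b_1(L_n)$. The torsion characters are unitary and Zariski dense in $G_n$, and for them $\al_\chi$ has finite image. The last assertion follows because $X_n^*$ has real dimension $2b_1(L_n)$. \qed

\section{Existence results}

\subsection{Mahler measure}

In this section $f\in\ZZ[t]$ is an irreducible polynomial of degree $d\geq1$ that is not cyclotomic and has $f(0)\neq0$. Let $a$ be its leading coefficient and $\al_1,\dots,\al_d$ its zeros. Put $w_j=\max\{1,|\al_j|\}$, and let
$$m=\log\Bigl(|a|\prod_{j=1}^dw_j\Bigr)$$
be the logarithmic Mahler measure of $f$. We quote two lower bounds. By Smyth's theorem \cite{Sm71},
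\begin{equation}\label{eq:smyth}
m\geq\log 1.3247>0.281\qquad\text{if $f$ is not symmetric.}
\end{equation}
By Voutier's form of Dobrowolski's theorem \cite[Corollary 2]{Vo96},
\begin{equation}\label{eq:voutier}
m\geq2(\log3d)^{-3}\qquad\text{if }d\geq2.
\end{equation}
If $f$ is symmetric, then $d\geq2$. We set $\sigma=1$ if $f$ is symmetric and $\sigma=0$ otherwise.

Let $\be_j=\al_j$ if $|\al_j|\leq1$, and $\be_j=1/\overline{\al_j}$ if $|\al_j|>1$. Then for every $k\geq1$,
\begin{equation}\label{eq:cyclic}
|\Res(f,t^k-1)|=e^{km}\prod_{j=1}^d|1-\be_j^k|.
\end{equation}
We need a lower bound for this product, and we treat the zeros off and on the unit circle separately.

\subsection{Zeros off the unit circle}

A zero close to the circle is close to its own reflection, so root separation keeps it away from the circle. This idea is used by Dimitrov and Habegger \cite[Section 4]{DH19}, who build on work of Mahler and Mignotte. The following version has no term $d\log d$ when $f$ is not symmetric, and this is what gives a linear bound.

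\begin{lemma}\label{lem:off}
Let $n\geq2d$, let $J=\{j\mid|\al_j|\neq1\}$, and put $Q=\prod_{j\in J}(1-|\be_j|^n)$. Then
$$-\log Q\leq2dm+d\bigl(\log2+\tfrac14+\sigma\log2d\bigr).$$
\end{lemma}

\begin{proof}
For $x,y$ in the closed unit disc we have $|x-y|\leq|1-x\overline y|$. Each of the numbers $|\al_i-\al_j|$ and $|1-\al_i\overline{\al_j}|$ equals $w_iw_j|\be_i-\be_j|$ or $w_iw_j|1-\be_i\overline{\be_j}|$. Hence
\begin{equation}\label{eq:reflect}
\max\bigl\{|\al_i-\al_j|,\,|1-\al_i\overline{\al_j}|\bigr\}\leq w_iw_j|1-\be_i\overline{\be_j}|.
\end{equation}

Put $\rho=1-1/(2d)$. We record three inequalities. First, the identity $|1-\rho z|^2-\rho|1-z|^2=(1-\rho)(1-\rho|z|^2)$ gives
\begin{equation}\label{eq:damp}
|1-z|\leq\rho^{-1/2}|1-\rho z|\qquad\text{for }|z|\leq1,
\end{equation}
and we note that $\rho^{-d(d-1)/2}\leq e^{1/4\cdot d}$. Second,
\begin{equation}\label{eq:energy}
\sum_{i,j}\log|1-\rho\be_i\overline{\be_j}|=-\sum_{k\geq1}\frac{\rho^k}{k}\Bigl|\sum_j\be_j^k\Bigr|^2\leq0.
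\end{equation}
Third, let $j\in J$ and $y=1-|\be_j|^2$. Then $|\be_j|^n\leq(1-y)^d\leq1/(1+dy)$, and so
\begin{equation}\label{eq:diag}
\frac{1-|\be_j|^2}{1-\rho|\be_j|^2}=\frac{2dy}{1+(2d-1)y}\leq\frac{2dy}{1+dy}\leq2(1-|\be_j|^n).
\end{equation}

Suppose that $f$ is not symmetric. Then $f$ and $t^df(t^{-1})$ are coprime. In particular $J=\{1,\dots,d\}$, and the resultant of the two polynomials is a nonzero integer. With (\ref{eq:reflect}) this gives
$$1\leq|a|^{2d}\prod_{i,j}|1-\al_i\overline{\al_j}|\leq e^{2dm}\prod_{i,j}|1-\be_i\overline{\be_j}|.$$
Apply (\ref{eq:diag}) to the factors with $i=j$, apply (\ref{eq:damp}) to the others, and then use (\ref{eq:energy}). The result is $1\leq e^{2dm}e^{d/4}2^dQ$, as claimed.

Suppose that $f$ is symmetric. Its discriminant is a nonzero integer, so
$$1\leq|a|^{2d-2}\prod_{i\neq j}|\al_i-\al_j|\leq e^{2dm}\prod_{i\neq j}|1-\be_i\overline{\be_j}|.$$
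For each $j\in J$ there is an index $j'\neq j$ with $\al_{j'}=1/\overline{\al_j}$, and then $\be_{j'}=\be_j$. Apply (\ref{eq:diag}) to the factors indexed by the pairs $(j',j)$, and (\ref{eq:damp}) to the others. By (\ref{eq:energy}),
$$\prod_{i\neq j}|1-\rho\be_i\overline{\be_j}|\leq\prod_j(1-\rho|\be_j|^2)^{-1}\leq(2d)^d.$$
Hence $1\leq e^{2dm}e^{d/4}2^d(2d)^dQ$.
\end{proof}

\subsection{Zeros on the unit circle}

The next lemma is an estimate for a linear form in two logarithms. It is close to \cite[Th\'eor\`eme 3]{LMN95}, and we prove it by the method of that paper, namely Laurent's interpolation determinants and Nesterenko's zero lemma. We give the proof because we want a bound proportional to $m$ rather than to $1+m$.

\begin{lemma}\label{lem:on}
If $\al$ is a zero of $f$ with $|\al|=1$ and $n\geq3$, then
$$-\log|\al^n-1|\leq10^5d^2m(\log n)^2.$$
\end{lemma}

\begin{proof}
Here $d\geq2$. Since $x/(\log3x)^3\geq e^3/81$ for $x\geq1$, inequality (\ref{eq:voutier}) gives $dm\geq0.49$.

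We use Liouville's inequality in the following form. Suppose that $P\in\ZZ[t]$ has degree at most $E$, that the absolute values of its coefficients add up to at most $W$, and that $P(\al)\neq0$. Then $a^E\prod_jP(\al_j)$ is a nonzero integer, and hence
\begin{equation}\label{eq:liouville}
-\log|P(\al)|\leq(d-1)\log W+Em.
\end{equation}

Choose the parameters
$$V=\lceil10d\log n\rceil,\quad S=\lceil6Vm\rceil,\quad U=100S,\quad R=110V,\quad N=UV.$$
Then $Vm\geq5$, so that $30\leq S\leq6.2\,Vm$. Since $V\leq10.5\,d\log n$, we get
\begin{equation}\label{eq:N}
N\leq7\cdot10^4d^2m(\log n)^2.
\end{equation}

Write $\ee(z)=e^{2\pi iz}$ and $\al=\ee(b/n+\ep)$, where $b\in\ZZ$ and $|\ep|\leq1/(2n)$. Then $|\al^n-1|\geq4n|\ep|$. Let $q$ be the order of the root of unity $\ee(b/n)$. We have $|\al^q-1|\leq2\pi q|\ep|\leq2|\al^n-1|$. If $q<R$, then (\ref{eq:liouville}) applied to $t^q-1$ gives $-\log|\al^n-1|\leq d\log2+Rm$, which is stronger than the claim. We may therefore assume that $R\leq q\leq n$.

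Let $\cP$ be the set of pairs $(x,r)$ with $r\in\{0,\dots,R-1\}$, $0\leq x<S$ and $x-rb/n\in\ZZ$. Consider the matrix with entries
$$\binom{nx}{k}\al^{lr},$$
whose rows are indexed by $(x,r)\in\cP$ and whose $N$ columns are indexed by $0\leq k<U$ and $0\leq l<V$.

\smallskip\noindent\emph{Step 1: the matrix has rank $N$.}
Otherwise there are $w\geq1$, exponents $0\leq l_1<\dots<l_w<V$ and nonzero polynomials $Q_1,\dots,Q_w\in\CC[X]$ of degree less than $U$ such that $\sum_iQ_i(x)\al^{l_ir}=0$ for all $(x,r)\in\cP$. Let $x_r$ be the fractional part of $rb/n$, and put
$$\Theta(X)=\det\bigl(Q_i(X+x_r)\al^{l_ir}\bigr)_{0\leq r<w,\ 1\leq i\leq w}.$$
The coefficient of $X^{\sum\deg Q_i}$ in $\Theta$ is the product of the leading coefficients of the $Q_i$ with the Vandermonde determinant of the distinct numbers $\al^{l_i}$. So $\Theta$ is a nonzero polynomial of degree less than $N$.

Let $(x,s)\in\cP$ with $x<S-1$ and $s<109V$. Then $(x+x_r,s+r)\in\cP$ for $0\leq r<w$. So at $X=x$ the matrix defining $\Theta$ annihilates the vector $(\al^{l_is})_i$, and $\Theta(x)=0$. Because $109V\leq q$, we obtain in this way $109V(S-1)\geq N$ distinct zeros of $\Theta$. This is a contradiction.

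\smallskip\noindent\emph{Step 2: a lower bound.}
Let $\cD$ be a nonzero $N\times N$ minor. The numbers $\binom{nx}{k}$ are integers between $0$ and $(nS)^k/k!\leq n^Ue^S$. Thus $\cD=P(\al)$ for a polynomial $P$ to which (\ref{eq:liouville}) applies with $E=NVR$ and $W=(Nn^Ue^S)^N$. Hence
\begin{equation}\label{eq:lower}
-\tfrac1N\log|\cD|\leq(d-1)(\log N+U\log n+S)+VRm.
\end{equation}

\smallskip\noindent\emph{Step 3: an upper bound.}
Assume that $|\ep|\leq e^{-N}/(2\pi VR)$. By column operations we may replace $\binom{nx}{k}$ by $(nx)^k/k!$ without changing $\cD$. The entries of the column $(k,l)$ then become
$$\psi(x)\,\ee(lr\ep),\qquad\text{where }\psi(z)=\frac{(nz)^k}{k!}\,\ee(lz).$$
On the disc $|z|\leq eS$ we have $|\psi(z)|\leq B$, where $B=n^U\exp(eS+2\pi eVS)$. By Cauchy's inequalities, $\psi(z)=\sum_{j\geq0}c_j(z/S)^j$ with $|c_j|\leq Be^{-j}$. Moreover $|\ee(lr\ep)-1|\leq e^{-N}$. So the column equals
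$$\sum_{j<N}c_jv_j+v',$$
where the vector $v_j$ has entries $(x/S)^j$ and does not depend on $(k,l)$, and where the entries of $v'$ have absolute value at most $3Be^{-N}$.

By multilinearity, $\cD$ is a sum of $(N+1)^N$ determinants. Those in which some $v_j$ occurs twice vanish. Each of the others has absolute value at most $N!\,(3B)^Ne^{-(0+1+\dots+(N-1))}$. Therefore
\begin{equation}\label{eq:upper}
\tfrac1N\log|\cD|\leq\log(6N^2)+U\log n+eS+2\pi eVS-\tfrac12(N-1).
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
Adding (\ref{eq:lower}) and (\ref{eq:upper}) gives
$$50VS\leq dU\log n+2\pi eVS+VRm+\bigl[3+(d+1)\log N+(d+2)S\bigr].$$
The first three terms on the right are at most $10VS$, $17.1\,VS$ and $18.4\,VS$. Since $100V\leq n$, we have $\log N\leq\log n+S$. So the bracket is at most $3+2d\log n+4dS\leq VS$. This gives $50VS\leq46.5\,VS$, which is absurd.

The assumption in Step 3 is therefore false. As $n\geq R$, we conclude that
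$$|\al^n-1|\geq4n|\ep|\geq\frac{2e^{-N}}{\pi V}\geq e^{-N-V}.$$
The lemma now follows from (\ref{eq:N}) and $V\leq N/3000$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:eff} and Corollary \ref{cor:ranks}}

\begin{proof}[Proof of Theorem \ref{thm:eff}]
We have $d\leq2g$, so $n\geq\max\{3,2d\}$ in all three cases. Let $u$ be the number of zeros of $f$ on the unit circle, and suppose that $X_n^*$ is empty.

By Theorem \ref{mainthm} (i) there is a proper divisor $\ell$ of $n$ such that $t^\ell$ acts trivially on $H_1(L_n)$. Since $f$ is not cyclotomic, it divides $\la^{(\ell)}$. Lemma \ref{lem:res} then gives $|\Res(f,t^n-1)|=|\Res(f,t^\ell-1)|$. As $\ell\leq n/2$, equation (\ref{eq:cyclic}) yields
$$\tfrac12nm\leq d\log2-\sum_{j=1}^d\log|1-\be_j^n|.$$
For $j\in J$ we use $|1-\be_j^n|\geq1-|\be_j|^n$ and Lemma \ref{lem:off}. For the other $j$ we use Lemma \ref{lem:on}. We obtain
\begin{equation}\label{eq:master}
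n\leq4d+\frac{2d}{m}\bigl(\log4+\tfrac14+\sigma\log2d\bigr)+2\cdot10^5ud^2(\log n)^2.
\end{equation}

First let $f$ be non--symmetric. Then $u=\sigma=0$. Also $d\leq g$, because $f(t)f(t^{-1})$ divides $\Delta_K$. By (\ref{eq:smyth}) and (\ref{eq:master}) we get $n<16d\leq16g$. This proves (iii). It also proves (i) and (ii) for such $f$, since their thresholds exceed $16g$.

Now let $f$ be symmetric. Then $d\geq2$, so $\log4+\frac14+\log2d\leq2\log3d$ and $4<(\log3d)^4$. By (\ref{eq:voutier}) and (\ref{eq:master}),
$$n<3d(\log3d)^4+2\cdot10^5ud^2(\log n)^2.$$
For $u=0$ this gives $n<6g(\log6g)^4$, which proves (ii).

In general $u\leq d\leq2g$ and $(\log3d)^4\leq15d$, so that
$$n/(\log n)^2<2\cdot10^6g^3.$$
On the other hand, the number $n_0=10^9g^3(\log3g)^2$ satisfies $n_0\leq3\cdot10^9g^4\leq(3g)^{20}$. The function $x/(\log x)^2$ is increasing for $x>e^2$. So every $n\geq n_0$ has $n/(\log n)^2\geq10^9g^3/400>2\cdot10^6g^3$. This proves (i).
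\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ranks}]
By Theorem \ref{mainthm} (i), the set $\cR(K)$ consists of the least common multiples of finite sets of basic numbers. Together with Theorem \ref{thm:eff}, this shows that the conditions in (i) are necessary.

Conversely, let $S$ satisfy these conditions, and put
$$F(t)=(t-1)\prod_{k\notin S}\Phi_k(t),\qquad\Delta(t)=1+F(t)F(t^{-1}).$$
Then $\Delta(t^{-1})=\Delta(t)$ and $\Delta(1)=1$. By Seifert's theorem \cite{Se35}, $\Delta$ is the Alexander polynomial of a knot $K$. It is not constant, and on the unit circle it equals $1+|F|^2$, so none of its zeros is a root of unity. If $k=1$ or $k\notin S$, then $\Delta(\zeta_k)=1$. For every other $k$, all conjugates of $\Delta(\zeta_k)$ exceed $1$, so $\Delta(\zeta_k)$ is not a unit. The basic numbers are therefore the elements of $S\setminus\{1\}$, and $\cR(K)=S$.

In case (ii), it follows from (\ref{eq:apostol}) that the basic numbers are the integers $r/q^j$ with $r\in I$, together with the integers $rq^j$ with $e_r\geq2$. Every multiple of $r$ is a least common multiple of numbers of the form $rq^j$, and the claim follows.
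\end{proof}

\subsection{Examples}\label{sec:examples}

The granny knot and the knot $8_{20}$ both have Alexander polynomial $\Phi_6^2$. Their first Alexander invariants are $\Phi_6$ and $\Phi_6^2$ respectively. By Corollary \ref{cor:ranks} (ii), their sets of ranks are $\{1,2,3,6\}$ and $\{1,2,3\}\cup6\NN$. So $\Delta_K$ alone does not determine $\cR(K)$.

We end with lower bounds for the thresholds in Theorem \ref{thm:eff}. Let $g\geq2$, and let $K$ be the $(g,1)$--cable of a genus one knot $K_0$. Then $K$ has genus $g$, and $\Delta_K(t)=\Delta_{K_0}(t^g)$.

If $K_0=6_1$, then $\Delta_K=(2t^g-1)(t^g-2)$. The factor $t^g-2$ is irreducible, is not symmetric, and has no zero on the unit circle. By (\ref{eq:fox}) we have $H_1(L_g)=0$, and so $g\notin\cR(K)$.

If $K_0=5_2$, then $\Delta_{K_0}=2t^2-3t+2$, and no zero of $\Delta_K$ is a root of unity. The absolute value of the product of $\Delta_{K_0}$ over the third roots of unity is $25$, and the same holds for the ninth roots of unity. By (\ref{eq:fox}),
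$$|H_1(L_{9g})|=25^g=|H_1(L_{3g})|.$$
Thus $t^{3g}$ acts trivially on $H_1(L_{9g})$, and $9g\notin\cR(K)$.

\end{document}
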